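# A stable example of "non-minimal" Pre-Big Bang string phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give, in closed form, a family of constant-curvature string phases with the spectral slope needed to attribute the PTA signal to the pre-big bang scenario. The solutions satisfy the first-order $\alpha'$ equations exactly, are attractors, and have no ghost or gradient instability. Their spectral parameter obeys $-1/12<\beta_h\le-1/20$, inside the required window, without tuning. We show that the previously proposed examples all have a ghost graviton, and that no non-dissipative source obeying the null energy condition gives a stable expanding phase in that window. We also prove that a stable transition from the dilaton-driven epoch into such a phase needs additional physics.

**Keywords:** Primordial gravitational waves (Theory), String cosmology, Pre-big bang

## 1 Introduction

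Fits of the NANOGrav data with the relic gravity-wave (GW) spectrum of the Pre-Big Bang (PBB) scenario [1] favour a slope that the minimal scenario cannot produce [2, 3]. A non-minimal scenario can accommodate the Pulsar Timing Array (PTA) signal [3]. If $S$-duality is preserved, it needs a string phase whose tensor pump field $\xi_h\sim(-\eta)^{-1+\beta_h}$ satisfies

$$-0.09\lesssim\beta_h\lesssim-0.05. \tag{1.1}$$

To our knowledge, the only explicit realisations are those of Conzinu, Gasperini and Pavone [4]. They add fluid sources to the $\alpha'$-corrected equations of [5] and present five numerical solutions, with the source parameters adjusted to give a chosen slope. They take the propagation speeds to be of order one, and do not determine the signs of the kinetic terms or whether the solutions are attractors.

The aim of this paper is to obtain a string phase that satisfies (1.1) and is also stable. Working with the same action, we find three results.

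1. The five solutions of [4] are unstable. More generally, a stable expanding phase in the window requires a source that violates the null energy condition (NEC).
2. A source violating the NEC only along the internal dimensions gives an explicit family of stable attractors. Their $\beta_h$ is confined to the window by one integer exponent.
3. No stable solution with $\rho+p\ge0$ joins the dilaton-driven epoch to an expanding string phase with $\beta_h<1/2$.

Let us recall the earlier work on which these results build.

- The $\alpha'$-corrected tensor equation without internal dimensions is due to Gasperini [6]. The characteristics of Lovelock gravity are studied in [7], and string-hole fixed points in [8].
- Without $\alpha'$ corrections, Steinhardt and Wesley [9] showed that accelerated expansion with flat internal dimensions is obstructed by the NEC. At finite $\alpha'$, NEC-respecting solutions do exist [4], and it is stability that excludes them.
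- Stabilisation by a three-term potential, and the zero-curvature limit of our family, belong to the class of scaling solutions of Dodelson, Dong, Silverstein and Torroba [10]. What we add is the exact solution at finite $\alpha'$, its stability, and its application to (1.1).
- The third result adapts the monotonicity argument of the Galileon no-go theorems [11].

The paper is organised as follows. Sect. 2 gives the background and perturbation equations, Sect. 3 presents the three results, and Sect. 4 contains concluding remarks. The derivations are completed in Apps. A, B and C.

## 2 The sourced string phase: background and perturbations

We use the mostly-plus signature and the units $\alpha'a_0=1/4$ of [4], and absorb powers of the string length into the sources. The gravi-dilaton part of the string-frame action is

$$S=S_m+\frac12\int d^{4+n}x\sqrt{-g}\,e^{-\phi}\Big[R+(\partial\phi)^2+\tfrac14\big(R_{GB}^2-(\partial\phi)^4\big)\Big]. \tag{2.1}$$

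The Kalb-Ramond terms are those of Eq. (2.1) of [4], and that field has vanishing background. As in [4], all fields are independent of the $n$ flat internal coordinates. Unless stated otherwise, the matter Lagrangian contains only first derivatives of the matter fields and no derivatives of the metric or dilaton.

### 2.1 Background dynamics

Let $a$ and $b$ be the external and internal scale factors, and set $H=\dot a/a$, $F=\dot b/b$, $y=-\dot\phi$. We collect these rates in a vector

$$x=(H,H,H,F,\dots,F,y).$$

Its index $A$ runs over the external directions $1,2,3$, the internal directions $m$, and an auxiliary direction $\theta$ representing the dilaton. Let $E_k$ be the $k$-th elementary symmetric polynomial, and define

$$P=E_2(x)+E_4(x)+\frac{y^2}{2}+\frac{y^4}{8},\qquad \Sigma=\ln(a^3b^ne^{-\phi}),\qquad \Theta=\dot\Sigma=\sum_Ax_A. \tag{2.2}$$

With lapse $N$, the reduced gravi-dilaton Lagrangian is $-Ne^\Sigma P(x/N)$. Put $U=e^\phi\rho$ and $P_A=\partial P/\partial x_A$. The field equations are

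$$\sum_Ax_AP_A-P=U,\qquad \dot P_A+\Theta P_A=P-w_AU. \tag{2.3}$$

Here $w_A$ equals $p/\rho$, $q/\rho$ or $\sigma/2\rho$ for the external, internal and dilaton directions, where $p,q$ are the two pressures and $\sigma$ is the dilaton charge. For constant $x$, which defines a string phase, these are Eqs. (A.1)–(A.4) of [4] without viscosity.

The four-dimensional coupling is $g_4=e^{\phi/2}b^{-n/2}$. We define

$$u=nF+y=-2\dot g_4/g_4,\qquad \beta_h=-\frac{u}{2H}. \tag{2.4}$$

The Hessian $G_{AB}=\partial^2P/\partial x_A\partial x_B$ has entries

$$G_{AB}=1+E_2(x\text{ without }x_A,x_B)\quad(A\ne B),\qquad G_{\theta\theta}=1+\tfrac32y^2, \tag{2.5}$$

and its other diagonal entries vanish. We write $G_T=G_{23}$ and $G_V=G_{2m}$.

For two spatial directions, $P_A-P_B=(x_B-x_A)G_{AB}$. In a string phase, Eq. (2.3) gives $(1+w_A)U=\sum_Bx_B(P_B-P_A)$. The quantities $N_1=e^\phi(\rho+p)$, $N_2=e^\phi(\rho+q)$ and $N_\theta=e^\phi(\rho+\sigma/2)$ are therefore

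$$N_1=nF(H-F)G_V+y\Big[H+\tfrac12y^3+(H-y)E_2(H,H,F^{(n)})\Big], \tag{2.6}$$

$$N_2=3H(F-H)G_V+y\Big[F+\tfrac12y^3+(F-y)E_2(H,H,H,F^{(n-1)})\Big], \tag{2.7}$$

$$N_2=N_1+\Theta(F-H)G_V,\qquad 3HN_1+nFN_2+yN_\theta=0, \tag{2.8}$$

where $F^{(k)}$ stands for $k$ entries equal to $F$. The NEC requires $N_1\ge0$ and $N_2\ge0$.

### 2.2 Metric and dilaton perturbations

Consider a wave travelling along direction 1, with orthonormal metric components $h_{AB}$. For $A\neq1$ put $\delta_A=h_{AA}/2$, with $\delta_\theta=-\delta\phi$. A prime denotes the proper derivative along direction 1.

App. A shows that the terms with two derivatives in the quadratic Lagrangian of the propagating modes are $e^\Sigma L_2$, where

$$L_2=\frac14\sum_{A<B}\big(G_{AB}\dot h_{AB}^2-\Gamma_{AB}h_{AB}'^2\big)+\frac12\big[\mathcal K(\dot\delta)-\mathcal V(\delta')\big]. \tag{2.9}$$

The first sum runs over the spatial directions transverse to the wave. The two quadratic forms are

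$$\mathcal K(\delta)=-\sum_{A,B\neq1}G_{AB}\delta_A\delta_B,\qquad \mathcal V(\delta)=-\sum_{A,B\neq1}\Gamma_{AB}\delta_A\delta_B,$$

and they are restricted to the hyperplane

$$\sum_{A\ne1}G_{1A}\delta_A=0. \tag{2.10}$$

The gradient coefficients are

$$\Gamma_{AB}=1+\sum_{C\ne1,A,B}(\dot x_C+x_C^2)+E_2(x\text{ without }x_1,x_A,x_B)\quad(A\ne B),\qquad \Gamma_{\theta\theta}=1+\tfrac12y^2, \tag{2.11}$$

with the other diagonal entries zero.

We call a background *stable* if its kinetic terms are positive and its gradient terms non-negative. In particular, this requires $G_T>0$ and $\mathcal V\ge0$ on (2.10). If the kinetic terms are positive but $\mathcal V$ takes a negative value, some mode grows at a rate proportional to its wavenumber.

For the graviton in a string phase, writing $\Gamma_T=\Gamma_{23}$,

$$G_T=1+Hu+\tfrac12u^2-\tfrac12(nF^2+\dot\phi^2),\qquad \Gamma_T=1+\tfrac12u^2+\tfrac12(nF^2+\dot\phi^2). \tag{2.12}$$

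The pump field is $\sqrt{G_T}\,a/g_4$ and the squared speed is $c_T^2=\Gamma_T/G_T$. For $n=0$ we recover the coefficients $1-H\dot\phi$ and $1+\dot\phi^2$ of [6].

One scalar direction will be especially useful. Define $2Q=\sum_{A\ne1}G_{1A}x_A$, and let $e$ have components $e_2=e_3=1$ and all others zero. The vector $\delta_*=Qe-G_Tx$ satisfies (2.10). On any solution of (2.3),

$$\tfrac12\mathcal V(\delta_*)=G_T^2\Big[(H+u)Q-\dot Q-\tfrac12N_1\Big]+2QG_T\dot G_T-Q^2\Gamma_T. \tag{2.13}$$

This identity is also proved in App. A.

### 2.3 Axion perturbations

The background curvature is diagonal in the orthonormal frame. The quadratic Kalb-Ramond Lagrangian of [4] is therefore $-\frac1{12}e^{-\phi}\sum Z_{LMN}(dB)_{LMN}(dB)^{LMN}$, up to the overall normalisation, with $Z_{LMN}$ constant in a string phase.

Let $K_{MN}$ denote the sectional curvatures. Bounding the four kinds of $\alpha'$ term in that action separately gives

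$$|Z_{LMN}-1|\le3\Big[\frac{|R|}{12}+\frac54\dot\phi^2+\max_M\big(|R_M{}^M|+\delta_M^0\dot\phi^2\big)+\max|K_{MN}|\Big]. \tag{2.14}$$

This bound does not depend on curvature sign conventions. If every $Z_{LMN}$ is positive, the field has positive energy and no gradient instability. The dual axion then has a pump field proportional to $ag_4$, so that $\beta_\sigma=-\beta_h$.

## 3 Models compatible with the PTA signal

### 3.1 Sources obeying the null energy condition

Let us first apply (2.12) to the five solutions of [4], which have $n=6$. Allowing for rounding, each of them has

$$\dot\phi\ge1.325,\qquad F\ge0.215,\qquad |H|<0.07,\qquad |u|<0.02.$$

Hence $(nF^2+\dot\phi^2)/2>1.016$, while $Hu+u^2/2<0.002$. In all five cases

$$G_T<0,\qquad \Gamma_T>0,\qquad c_T^2<0. \tag{3.1}$$

The values of $G_T$ range from about $-0.03$ for the string-hole gas to about $-0.9$ for the two contracting solutions. Within the action that defines these backgrounds, the graviton is a ghost and its short-wavelength modes grow exponentially. Shear viscosity adds only a first-derivative term to the tensor equation, so it does not alter (3.1).

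The contracting solutions have a second difficulty. At constant $H<0$ the quantity $|aH|$ decreases, so modes enter the horizon instead of leaving it. We therefore consider $H>0$ from now on.

The instability is not an accident of the chosen fluids.

**Result 1.** *Let $n\ge4$. No string phase with $H>0$ and $-1/2<\beta_h\le0$ can be stable and also satisfy $\rho+p\ge0$ and $\rho+q\ge0$.*

The proof is in App. B. It holds at any curvature and for any dilaton charge, and uses only the four-dimensional graviton and scalar modes. In particular it excludes radiation, unstable strings and string holes whenever they obey the NEC.

### 3.2 A stable family inside the window

We now keep $\rho+p=0$ and give up only the internal condition. Take $n=6$ and

$$S_m=-\int d^{10}x\sqrt{-g}\,e^{-\phi}U(s),\qquad U=U_0-U_1e^s+U_2e^{2s},\qquad e^s=\frac{e^\phi}{b^5}. \tag{3.2}$$

The three terms scale as tree-level, one-loop and two-loop contributions in the effective squared coupling $e^s$. We treat them as phenomenological. This source belongs to the fluid class of [4], with

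$$N_1=0,\qquad N_2=\tfrac56U',\qquad N_\theta=U',$$

and it adds no degrees of freedom.

A string phase with constant $s$ has $F=rH$ and $\dot\phi=5rH$. Then $u=rH$ and $G_V=1+(1-15r^2)H^2$, and Eq. (2.6) becomes

$$N_1=rH^2\Big[1-6r+H^2\big(1-91r-465r^2+\tfrac{55}2r^3\big)\Big].$$

The condition $N_1=0$ is linear in $H^2$, and gives

$$\boxed{\;H^2=\frac{2(1-6r)}{182r+930r^2-55r^3-2},\qquad F=rH,\qquad \dot\phi=5rH,\qquad \beta_h=-\frac r2\;} \tag{3.3}$$

The constraint in (2.3) and the first relation in (2.8) fix the values $U=C$ and $U'=D$ on the solution:

$$C=H^2\big(3+3r-\tfrac52r^2\big)+H^4\big(3r-135r^2-495r^3-\tfrac{165}8r^4\big), \tag{3.4}$$

$$D=-\tfrac65(3+r)(1-r)H^2\big[1+(1-15r^2)H^2\big]. \tag{3.5}$$

The dilaton equation then follows from the second relation in (2.8). Placing the solution at $s=0$, we can satisfy both conditions for any $U_2>0$ by choosing

$$U_1=2U_2-D,\qquad U_0=C+U_2-D. \tag{3.6}$$

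**Result 2.** *For every $r\in[1/10,1/6)$, Eqs. (3.3)–(3.6) with $H>0$ give an exact solution of (2.3) with the following properties.*

*(i) The energy density is positive, the external and internal spaces expand, and the dilaton grows.*

*(ii) The spectral parameters satisfy $-1/12<\beta_h=-\beta_\sigma\le-1/20$.*

*(iii) All tensor, vector, scalar and Kalb-Ramond modes have strictly positive kinetic and gradient terms.*

*(iv) The solution attracts all nearby spatially flat, diagonal, homogeneous solutions, provided $U_2$ exceeds the finite threshold (C.4).*

On this interval $H^2$ decreases monotonically from $0.0314\ldots<1/31$ to zero. Hence $C>3H^2$ and $D<0$, and (i) follows, as does the range of $\beta_h$ in (ii). The remaining statements are proved in App. C.

The slope is therefore a prediction of the model. **Every curvature $0<H\le0.177$ on this branch gives a value of $\beta_h$ inside the window (1.1).** The string branch of the spectrum is $\Omega_{GW}\propto f^{-r}$, with a slope between $-1/6$ and $-1/10$. The limit $\beta_h\to-1/12$ is fixed by the two-derivative action, so it does not depend on the truncation in $\alpha'$.

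The couplings need no tuning either. The linearised flow has no zero eigenvalue, so the attractor persists under arbitrary small changes of $U_0,U_1,U_2$. At weak curvature, Eqs. (3.6) and (C.4) reduce to the range

$$\frac{1824}{625}<\frac{U_1^2}{U_0U_2}<4,$$

which is of the type found in [10].

For comparison with [4], take $\beta_h=-0.06$, that is $r=3/25$. Then

$$H\simeq0.1300,\qquad F\simeq0.0156,\qquad \dot\phi\simeq0.0780,\qquad C\simeq0.05548,\qquad D\simeq-0.05642.$$

The graviton has $G_T\simeq0.998$ and $c_T^2\simeq1.006$. The attractor condition is $U_2>0.059$, which holds for instance with $(U_0,U_1,U_2)\simeq(0.2119,\,0.2564,\,0.1)$.

Both pump fields have the form assumed in [3]. The shift $\phi\to\phi+5c$, $b\to e^cb$ preserves $s$ and the field equations, so the normalisation of $g_4$, and with it the ratio $H/M_{\rm P}$, remains free. With sudden transitions, as in [3, 4], the solution thus gives the $S$-dual PTA-compatible spectra of those papers, up to constant factors of order one. The coupling $g_4\propto a^{\beta_h}$ decreases slowly, as Eq. (2.4) requires of any expanding phase in the window.

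The construction also shows that Result 1 fails for every $\beta_h\in(-1/2,0)$ once the condition $\rho+q\ge0$ is dropped. Replace the exponent 5 in (3.2) by a real number $\mu\in(6-\sqrt6,6)$. Then $N_1=0$ reads $6-\mu-6r+O(H^2)=0$, and its root gives

$$\beta_h=-\frac{(6-\mu)^2}{12}+O(H^2).$$

As $H\to0$, all kinetic and gradient terms tend to their positive two-derivative values. The attractor argument of App. C applies unchanged. Every value in $(-1/2,0)$, and in particular all of (1.1), is therefore realised by a stable attractor.

### 3.3 The transition from the dilaton-driven epoch

The sudden approximation leaves open how the string phase is reached. Identity (2.13) gives a general restriction. In the dilaton-driven epoch the $\alpha'$ terms are negligible and $\xi_h\propto(-\eta)^{1/2}$, so

$$Q=H+u/2=\dot\xi_h/\xi_h<0.$$

**Result 3.** *Consider a solution of (2.3), for any $n$, with $Q(t_0)<0$. Suppose it is stable and has $\rho+p\ge0$ for all $t\ge t_0$. Then it can neither coincide on a later interval with, nor converge to, a string phase with $H>0$, $G_T>0$ and $\beta_h<1/2$.*

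To prove this, define $Y=Qg_4^2/(aG_T^2)$. Eq. (2.13) becomes

$$-\frac{aG_T^4}{g_4^2}\,\dot Y=\tfrac12\mathcal V(\delta_*)+Q^2\Gamma_T+\tfrac12G_T^2N_1\ge0. \tag{3.7}$$

Hence $Y\le Y(t_0)<0$ at all later times. In a string phase with $\beta_h<1/2$, the ratio $g_4^2/a\propto a^{2\beta_h-1}$ decreases. On an interval of such a phase a negative $Y$ would increase, contradicting (3.7). Under convergence to such a phase $Y$ would tend to zero, contradicting $Y\le Y(t_0)$. This proves the result.

The restriction applies to every model in the window, including ours. A stable transition needs either a source with $\rho+p<0$ or operators beyond (2.1). The non-local dilaton potentials used for bounces in [12] are a possible candidate.

## 4 Conclusion

We have shown that the existing examples of a PTA-compatible string phase have a ghost graviton, and that no non-dissipative source obeying the NEC can give a stable expanding one. We have then constructed a replacement within the same action and the same class of fluid sources. It is known in closed form, is an attractor, and has no ghost or gradient instability. Its GW slope falls in the required window over a whole interval of curvatures.

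The construction has the following limits.

- The source (3.2) is an effective one, and we have not derived it from a compactification.
- The family preserves $S$-duality, so it does not replace the viscous model of [4].
- We take the window (1.1) from [3] and do not refit the data. Nor do we examine the late-time effects of the gravi-dilaton scalar modes, which are amplified with the same tilt as the graviton.
- We give a stable string phase, not a complete stable history. Result 3 shows that the latter is impossible for the action (2.1) with $\rho+p\ge0$.

## A The quadratic action

Consider the metric $\hat g=g+e^{-2\phi}d\theta^2$ in one more dimension. Writing $\mathsf G^{MN}$ for the Einstein tensor of $g$, one has

$$\hat R=R-2e^\phi\Box e^{-\phi},\qquad \hat R^2_{GB}=R^2_{GB}+8e^\phi\,\mathsf G^{MN}\nabla_M\nabla_Ne^{-\phi}.$$

After multiplication by $\sqrt{-\hat g}=e^{-\phi}\sqrt{-g}$, both extra terms are total derivatives. The curvature part of (2.1) is thus the Einstein-Gauss-Bonnet action of $\hat g$.

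The background curvature of $\hat g$ is diagonal, with sectional curvatures $K_{tA}=\dot x_A+x_A^2$ and $K_{AB}=x_Ax_B$. The diagonal components of its Lovelock tensor are

$$-\mathcal E^L{}_L=\sum K_{MN}+\sum K_{MN}K_{M'N'}.$$

The first sum is over coordinate planes not containing $L$, and the second is over unordered pairs of disjoint such planes.

In the linearised Lovelock tensor, a generalised Kronecker delta contracts the perturbed Riemann tensor with at most one background Riemann tensor. Since the latter is diagonal, the three remaining upper indices and the three remaining lower indices form the same set $\{L,M,N\}$.

The two-derivative quadratic Lagrangian is consequently a sum over triples of directions. Each triple contributes the quadratic Einstein Lagrangian of those three directions, with the weight

$$\mathcal G_{LMN}=1+\sum_{\text{planes}\,\perp\,L,M,N}K,$$

whose normalisation is read off from $\mathcal E^L{}_L$. For fields depending on $t$ and $x^1$, three kinds of triple contribute:

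| Triple | Weight | Lagrangian |
|---|---|---|
| $(t,A,B)$ | $G_{AB}$ | $\frac14(\dot h_{AB}^2-\dot h_{AA}\dot h_{BB})$ |
| $(1,A,B)$ | $\Gamma_{AB}$ | $-\frac14(h_{AB}'^2-h'_{AA}h'_{BB})$ |
| $(t,1,A)$ | $G_{1A}$ | $\frac12\delta_A\,\delta R^{(2)}+\frac14(\dot h_{1A}-h'_{tA})^2$ |

Here $\delta R^{(2)}$ is the linearised curvature of the $(t,x^1)$ plane, and off-diagonal components with an index $\theta$ are absent. In the last row, the two-dimensional Maxwell term does not propagate, and $\delta R^{(2)}$ acts as a multiplier imposing (2.10).

The explicit dilaton terms $\frac12(\partial\phi)^2-\frac18(\partial\phi)^4$ add $-\frac12G_{\theta\theta}\dot\delta_\theta^2+\frac12\Gamma_{\theta\theta}\delta_\theta'^2$. The matter action produces no two-derivative terms containing $h_{AB}$ or $\delta\phi$. This proves (2.9).

To prove (2.13), we evaluate the bilinear form $\mathcal V$ on $e$ and $x$. First, $\mathcal V(e,e)=-2\Gamma_T$.

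Next, take the $E_k$ over the entries of $x$ other than $x_1,x_2$. Then $E_1=H+u$ and $G_T=1+E_2$, and

$$-\tfrac12\mathcal V(e,x)=\sum_{B\neq1,2}\Gamma_{2B}x_B=E_1+\dot E_2+E_1E_2=\dot G_T+(H+u)G_T. \tag{A.1}$$

Finally, take the $E_k$ over all entries other than $x_1$. Then $E_1=2H+u$, $P_1=E_1+E_3$ and $2Q=E_1+3E_3$. Summing (2.11) gives

$$-\mathcal V(x,x)=y^2+\tfrac12y^4+2E_2+4E_4+2E_1E_3+2\dot E_3.$$

Eq. (2.3) gives $N_1=\sum_Ax_AP_A-\Theta P_1-\dot P_1$, that is

$$N_1=y^2+\tfrac12y^4+2E_2+4E_4+2HQ-E_1^2-E_1E_3-\dot E_1-\dot E_3.$$

Subtracting the two expressions,

$$-\mathcal V(x,x)=N_1+2\dot Q+2(H+u)Q. \tag{A.2}$$

Inserting these three values into $\mathcal V(Qe-G_Tx)$ yields (2.13).

## B Proof of Result 1

The assumed range of $\beta_h$ means $0\le u<H$. Suppose that $G_T>0$, $\mathcal V\ge0$ and $N_1,N_2\ge0$. In a string phase, Eq. (2.13) gives

$$G_T^2(H+u)Q-Q^2\Gamma_T\ge\tfrac12G_T^2N_1\ge0.$$

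Since $\Gamma_T>0$, this forces $Q\ge0$. Maximising the left-hand side over $Q$ gives a second bound, so that

$$Q\ge0,\qquad N_1\le\frac{G_T^2(H+u)^2}{2\Gamma_T}. \tag{B.1}$$

From (2.5) we also have

$$G_V=G_T+(H-F)(H+u-F), \tag{B.2}$$

so $G_V>0$ whenever $F\le H$. We distinguish three cases.

**Case $F\le0$.** Eq. (2.12) gives $G_T\le\Gamma_T+Hu$ and $\Gamma_T>u^2/2$. Using these and then (B.2),

$$\frac{G_T^2}{\Gamma_T}\le G_T+Hu+\frac{H^2u^2}{\Gamma_T}\le G_T+Hu+2H^2\le2G_V.$$

By (B.1), $N_1\le(H+u)^2G_V$. On the other hand, $N_2\ge0$ and (2.8) give $N_1\ge(3H+u)HG_V$. Together these require $2H^2\le u(H+u)$, which is false for $0\le u<H$.

**Case $0<F\le H$.** Put $M=E_2(H,H,H,F^{(n-1)})$. Eq. (2.7) reads

$$N_2=-3H(H-F)G_V+yF(1+M)-y^2\big(M-\tfrac12y^2\big).$$

If $y<0$, then $|y|\le nF$ and $M\ge(n+2)(n+1)F^2/2>y^2/2$. The first term is non-positive and the other two are negative, so $N_2<0$.

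If $y\ge0$, then $y=u-nF<H-F$, so $yF<H(H-F)$ and $M\ge3H^2>y^2/2$. Comparing the polynomials term by term gives $1+M\le3G_V$. Again $N_2<0$.

**Case $F>H$.** Now $u<F$, so $(n-1)F<\dot\phi\le nF$. We have $2Q=2H+u+3E_3$, where $E_3=E_3(H,H,F^{(n)},y)$ satisfies

$$-E_3=n(n+1)HF^2-2nHFu-H^2u+\frac{n^3-n}3F^3-\frac{n(n-1)}2F^2u.$$

Using $u<H<F$ in each term,

$$-E_3\ge HF^2\Big[\frac{n^3-n}3+\frac{n(n-1)}2-1\Big]\ge\frac{n^3}3HF^2.$$

Thus $Q\ge0$ implies $F^2<3/n^3$. Since $E_2\ge-\frac12\sum x_A^2$ for any list of entries, it follows for $n\ge4$ that

$$nG_V\ge n-\tfrac12n(n^2+n+1)F^2>n-\frac{3(n^2+n+1)}{2n^2}>n-2.$$

Insert this in (2.6), together with $E_2(H,H,F^{(n)})\ge n(n-1)F^2/2$. The result is

$$N_1\le-(n-2)F(F-H)-(n-1)FH+\tfrac12n^3F^4<-\big(n-\tfrac72\big)F^2<0.$$

Each case contradicts the assumptions, and Result 1 follows.

## C Proof of Result 2

Throughout this appendix $1/10\le r<1/6$ and $h\equiv H^2<1/31$.

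**Kalb-Ramond modes.** The background satisfies

$$|R|=\big[(3+6r)^2+3+6r^2\big]h<19.2h,\qquad \dot\phi^2<0.7h.$$

The two maxima in (2.14) are at most $4h$ and $h$. Hence $|Z_{LMN}-1|<23h<3/4$. All the $Z_{LMN}$ are positive, and $\beta_\sigma=-\beta_h$.

**Gravi-dilaton modes.** Eqs. (2.5) and (2.11) give the following coefficients, with $m\neq m'$ internal.

| $AB$ | $(G_{AB}-1)/h$ | $(\Gamma_{AB}-1)/h$ |
|---|---|---|
| $23$ | $r-15r^2$ | $16r^2$ |
| $2m$ | $1-15r^2$ | $1+15r^2$ |
| $mm'$ | $3-3r-14r^2$ | $3-2r+15r^2$ |
| $2\theta$ | $1+12r+15r^2$ | $1+6r+21r^2$ |
| $m\theta$ | $3+15r+10r^2$ | $3+10r+15r^2$ |
| $\theta\theta$ | $75r^2/2$ | $25r^2/2$ |

All the $G_{AB}$ and $\Gamma_{AB}$ listed exceed $0.99$. The first three rows govern the gravitons, the Kaluza-Klein vectors and the shape moduli, respectively, so these modes are stable.

The two remaining scalars have $\delta_2=\delta_3=\zeta$, $\delta_m=g$ and $\delta_\theta=w-6g$. The constraint (2.10) gives $-2\zeta=\kappa w-\nu g$, where

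$$\kappa=\frac{G_{2\theta}}{G_T},\qquad \nu=\frac{6(G_{2\theta}-G_V)}{G_T}.$$

Let $M$ stand for either $G$ or $\Gamma$, and put $\ell=6(M_{2\theta}-M_{2m})$. The corresponding form, $\mathcal K$ or $\mathcal V$, equals $a_ww^2-2c\,gw+a_gg^2$, with

$$\begin{aligned}
a_w&=\kappa\big(2M_{2\theta}-\tfrac12\kappa M_{23}\big)-M_{\theta\theta},\\
a_g&=\nu\big(2\ell-\tfrac12\nu M_{23}\big)+72M_{m\theta}-30M_{mm'}-36M_{\theta\theta},\\
c&=\kappa\ell+\nu\big(M_{2\theta}-\tfrac12\kappa M_{23}\big)+6(M_{m\theta}-M_{\theta\theta}).
\end{aligned} \tag{C.1}$$

For both choices of $M$, the table gives

$$1\le\kappa\le1.12,\qquad 0<\ell\le17h,\qquad 0<\nu\le\min(17.2h,\,2.5\ell),$$

$$0.99<M_{23}\le1+0.45h,\qquad 1+1.8h\le M_{2\theta}\le1.111,\qquad M_{\theta\theta}\le1+1.05h,$$

$$0<M_{m\theta}-M_{\theta\theta}\le4.74h.$$

We bound the three coefficients in turn.

- $a_w$ increases with $\kappa$ in this range, and setting $\kappa=1$ gives $a_w>1/2$.
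- The first term of $a_g$ is positive. The others sum to $6+h(126+1170r-210r^2)$ for $G$, and to $6+h(126+780r+180r^2)$ for $\Gamma$. Hence $a_g>6+200h$.
- The three terms of $c$ are positive, and their sum is less than $59h$.

It follows that

$$c^2<113h<3+100h<a_wa_g.$$

Both forms are positive definite, which proves (iii).

**Homogeneous perturbations.** For two directions of the same type, Eq. (2.3) shows that $e^\Sigma(P_A-P_B)$ is conserved. Since $G_{AB}>0$, the difference $x_A-x_B$ decays as $e^{-\Theta t}$, with $\Theta=(3+r)H>0$.

For the isotropic perturbations we use the coordinates $(\Sigma,s,\gamma=\ln b)$. Let $\pi_\Sigma,\pi_s,\pi_\gamma$ be the derivatives of $P$ with respect to the corresponding velocities. The Hessian of $P$ can be written

$$6G_T\Big(\delta H+\frac{6G_V\delta F+G_{2\theta}\delta y}{2G_T}\Big)^2-\mathcal K, \tag{C.2}$$

where $\mathcal K$ is the positive scalar form just studied, evaluated at $\delta_m=\delta F$ and $\delta_\theta=\delta y$.

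The Hessian is therefore non-degenerate, and the Legendre transform $\mathcal H(\pi)$ of $P$ exists near the solution. Its second derivatives form the inverse of (C.2). Since $\dot s=-y-5F$ does not involve $H$, we have $\mathcal H_{ss}<0$.

The equations (2.3) become

$$\mathcal H=U(s),\qquad \dot s=\mathcal H_s,\qquad \dot\pi_s=-\Theta\pi_s+U',\qquad \dot\pi_\gamma=-\Theta\pi_\gamma,\qquad \Theta=\mathcal H_\Sigma,$$

where subscripts on $\mathcal H$ denote derivatives with respect to the momenta. Because $\Theta\neq0$, the constraint determines $\pi_\Sigma$. The fixed point has $\pi_\gamma=0$ and $\pi_s=D/\Theta$.

The perturbation $\delta\pi_\gamma$ gives the eigenvalue $-\Theta$. When it vanishes, the constraint gives $\delta\pi_\Sigma=\pi_s\delta s$, and $(\delta s,\delta\pi_s)$ evolves with the matrix

$$\begin{pmatrix}\pi_s\mathcal H_{s\Sigma}&\mathcal H_{ss}\\ U''-\pi_s^2\mathcal H_{\Sigma\Sigma}&-\Theta-\pi_s\mathcal H_{s\Sigma}\end{pmatrix}. \tag{C.3}$$

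Its trace is $-\Theta<0$, and its determinant is affine in $U''=D+2U_2$ with positive slope $|\mathcal H_{ss}|$. Both eigenvalues have negative real part exactly when

$$U_2>\frac12\Big[\pi_s^2\mathcal H_{\Sigma\Sigma}+\frac{\pi_s\mathcal H_{s\Sigma}(\Theta+\pi_s\mathcal H_{s\Sigma})}{|\mathcal H_{ss}|}-D\Big]. \tag{C.4}$$

The right-hand side is finite and depends only on $r$. This proves (iv).

As $H\to0$, we have $(\mathcal H_{ss},\mathcal H_{s\Sigma},\mathcal H_{\Sigma\Sigma})\to(-13/6,-1,1)$ and $\pi_s/H\to-1$, so the threshold behaves as $475H^2/156$. At $r=3/25$ the same three quantities are approximately $(-1.588,-0.910,0.972)$, with $\pi_s\simeq-0.1391$, and the threshold is approximately $0.0588$.

## References

[1] M. Gasperini and G. Veneziano, Phys. Rept. **373** (2003) 1, arXiv:hep-th/0207130.

[2] Q. Tan, Y. Wu and L. Liu, arXiv:2409.17846; arXiv:2411.16505.

[3] P. Conzinu, G. Fanizza, M. Gasperini, E. Pavone, L. Tedesco and G. Veneziano, JCAP **02** (2025) 039, arXiv:2412.01734.

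[4] P. Conzinu, M. Gasperini and E. Pavone, *A simple example of "non-minimal" Pre-Big Bang scenario*, arXiv:2506.00995.

[5] M. Gasperini, M. Maggiore and G. Veneziano, Nucl. Phys. B **494** (1997) 315, arXiv:hep-th/9611039.

[6] M. Gasperini, *Tensor perturbations in high-curvature string backgrounds*, arXiv:gr-qc/9704045.

[7] H. S. Reall, N. Tanahashi and B. Way, *Causality and hyperbolicity of Lovelock theories*, arXiv:1406.3379.

[8] J. Quintin, R. H. Brandenberger, M. Gasperini and G. Veneziano, arXiv:1809.01658; D. Bitnaya, P. Conzinu and G. Marozzi, arXiv:2308.16764.

[9] P. J. Steinhardt and D. Wesley, *Dark energy, inflation and extra dimensions*, arXiv:0811.1614; D. H. Wesley, arXiv:0802.2106.

[10] M. Dodelson, X. Dong, E. Silverstein and G. Torroba, *New solutions with accelerated expansion in string theory*, arXiv:1310.5297.

[11] M. Libanov, S. Mironov and V. Rubakov, arXiv:1605.05992; T. Kobayashi, arXiv:1606.05831; S. Akama and T. Kobayashi, arXiv:1701.02926.

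[12] M. Gasperini, M. Giovannini and G. Veneziano, *Perturbations in a non-singular bouncing universe*, arXiv:hep-th/0306113.
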